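\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algpseudocode}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\indep}{\perp\!\!\!\perp}
\newcommand{\av}[1]{\langle #1\rangle}

\title{One Predictive Model Suffices:\\ Optimality of the Holdout Randomization Test for Feature Selection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The holdout randomization test (HRT) fits one predictive model and reuses it to test every feature. We prove that a model trained only to predict can make this shortcut optimal up to a constant factor in sample size. Fix any known covariate law and any prior on the response law. Take any learner whose log loss is within a small multiple of $\log(1/\alpha)/n$ of the Bayes risk. If some test detects a feature at level $\alpha$ from $n$ samples, then the HRT, with this learner and a random training size, detects it with high probability from $O(n)$ samples. The same fit serves every feature and every group of features. The posterior predictive always qualifies, however far it is from the truth. At small levels, under a mild bound on likelihood ratios, the constant is $2$, is attained by an even split, and cannot be improved. We also give a version with exact false discovery rate control. Finally, without any prior, a test that substantially outperforms the HRT can be turned into a better predictor.
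\end{abstract}

\section{Introduction}

Scientists often train a model to predict a response $Y$ from features $X=(X_1,\dots,X_p)$, and then ask which features matter. For a feature or a group of features $A\subseteq\{1,\dots,p\}$, the null hypothesis is
\[
H_A\colon\ X_A\indep Y\mid X_{-A}.
\]
When the law of $X$ is known, the conditional randomization test (CRT) of \citet{candes} tests $H_A$ exactly with any statistic. Powerful statistics usually need a new fit for every feature and every null draw. The holdout randomization test (HRT) of \citet{tansey} needs one fit in total. It checks whether the held out loss gets worse when $X_A$ is resampled.

The HRT is valid for every model, so the question is its power. It could lose power in two ways. It does not use the same samples for learning and for testing. Its model is also trained to predict $Y$, and a weak feature may account for a tiny part of the prediction error. \citet{tansey} observed in simulations that better predictors give more power, and they left the theory of the split open.

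This paper shows that the two losses together cost only a constant factor in sample size. We study Algorithm~\ref{alg}, which is the HRT with log loss and a randomly chosen training size.

\begin{algorithm}[h]
\caption{Holdout randomization test with log loss}\label{alg}
\begin{algorithmic}[1]
\Procedure{HRT}{learner $\hat\pi$, sizes $N$, $H$, $m$}
\State Draw $T$ uniformly from $\{N,\dots,N+H-1\}$.
\State Fit a conditional density $\hat\pi_T(y\mid x)$ on $T$ samples.
\State Hold out $m$ further samples $(X_i',Y_i')$.
\For{each feature or group $A$}
\State Form $\widetilde X_i'$ from $X_i'$ by independently redrawing $X_A$ given $X_{-A}$.
\State With the probability taken over the redraws only, report
\[
p_A=\widetilde\PP\Big(\sum_{i=1}^m\log\hat\pi_T(Y_i'\mid\widetilde X_i')\ \ge\ \sum_{i=1}^m\log\hat\pi_T(Y_i'\mid X_i')\Big).
\]
\EndFor
\EndProcedure
\end{algorithmic}
\end{algorithm}

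We compare the HRT with an arbitrary competing test on $n$ samples. The competitor may be designed for one feature, may know the prior, and may use unlimited computation. The learner is never shown the feature or the competitor. We answer five questions.
\begin{itemize}
\item How well must a model predict for the HRT to match every competitor? Its log loss need only be within a small multiple of $\log(1/\alpha)/n$ of the \emph{Bayes risk}. It need not be close to the truth. (Section~\ref{sec:main})
\item How should the data be split? At small levels, about $n$ samples for training and $n$ for testing suffice. (Section~\ref{sec:sharp})
\item Does one fit recover the discoveries of $p$ separate CRTs while controlling the false discovery rate (FDR)? With the posterior predictive, it recovers nearly all of them. (Section~\ref{sec:fdr})
\item What can be said about a given black box, with no prior? Either the HRT matches the competitor, or the competitor yields an explicit improvement of the black box. (Section~\ref{sec:free})
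\item Can the guarantees be improved? The factor $2$, the scale $\log(1/\alpha)/n$, and the random training size are all needed. (Section~\ref{sec:examples})
\end{itemize}

\section{Connections to existing work}

Earlier analyses of holdout tests compare them with an oracle that knows the response law, or with other tests in a particular model. We know of no earlier result that compares a single predictive fit with all tests in all models.

\paragraph{Power and prediction error.}
\citet{kr} show that the true likelihood is the most powerful CRT statistic against a point alternative. They also express local asymptotic power through prediction error. The closest result to ours is due to \citet{ghl}. They introduce the ratio $e^\pi$ in \eqref{eq:ratio} below and propose Bayes predictive densities for $\pi$. They prove that $\E\log e^\pi$ is at least the conditional mutual information minus the Kullback--Leibler (KL) error of $\pi$ \emph{relative to the truth}. That bound concerns an expectation, and it is empty when the estimation error exceeds the signal of the feature. Our bound concerns power, and it charges only for error relative to the Bayes predictor. \citet{smr} and \citet{rmag} develop related sequential tests.

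\paragraph{Bayesian statistics for the CRT.}
In a linear model, \citet{wj} show that a posterior probability is the optimal CRT statistic. It must be recomputed for every feature and null draw. \citet{alm} combine posterior expectations with e-values, with power that is conjecturally near-optimal in Bayesian linear models. Prior-data fitted networks \citep{pfn} are trained to approximate the posterior predictive in log loss, and \citet{salem} uses one inside a CRT. Their training objective controls the kind of excess loss that appears in our theorems.

\paragraph{Feature-specific fits and sample splitting.}
The distilled CRT \citep{dcrt} and the projected covariance measure \citep{pcm} fit models for each feature. \citet{czk} give conditions under which the latter is asymptotically equivalent to the HRT. \citet{sr} train models for power instead of accuracy. \citet{ghp} and \citet{kimr} prove that sample-splitting tests attain minimax rates over specific classes, using statistics built for those classes.

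\paragraph{Tools.}
We turn a test into bets through its conditional rejection probability, following \citet{kvm}; see also \citet{hw}. The null here is composite, so those bets depend on future responses. We remove that dependence using the decomposition of \citet{hoeffding}. Guarantees for Bayes predictors are usually stated for averages over time \citep{barron98}, whereas the HRT uses one frozen model. Handling that model is the main new step. It uses a maximal inequality in the style of \citet{barron85}. The mixing gain in Section~\ref{sec:free} is related to the description gain of \citet{lgh}.

\medskip
We assume throughout that the law of $X$ is known. Some assumption of this kind is unavoidable \citep{sp}.

\section{Power guarantees from a single fit}

\subsection{Setup}

All spaces are standard Borel. A response law $\theta$ has a jointly measurable density $p_\theta(y\mid x)$ with respect to a fixed $\sigma$-finite measure $dy$. A sample $W=(X,Y)$ has law $P_\theta$. We write $P_\theta f$ for the mean of $f$ on one fresh sample, with everything else held fixed. The letter $K$ denotes universal constants. We fix $\alpha\le1/10$ and put $L=\log(1+1/\alpha)>2$.

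Given $A$, split a sample into $U=X_A$ and its \emph{context} $C=(X_{-A},Y)$. Let $\nu$ be the known conditional law of $U$ given $X_{-A}$. An integral $\int f\,d\nu$ is over $u$ with the context fixed. The \emph{null twin} of $P_\theta$ keeps the law of $C$ and redraws $U$ from $\nu$. It has the same covariate law and satisfies $H_A$.

A competitor is a test $\varphi(W_1,\dots,W_n)\in[0,1]$. It \emph{detects $A$ at $\theta$} if its rejection probability is at least $1/2$ under $P_\theta$ and at most $\alpha$ under the null twin. The second condition holds for every valid level-$\alpha$ test. The definition also covers knockoffs or any selection heuristic, by taking $\varphi$ to be the probability of selecting the feature. We let $\cD$ be any measurable set of $\theta$ at which $\varphi$ detects $A$.

For a conditional density $\pi$, define
\begin{equation}\label{eq:ratio}
\pi^A(y\mid x_{-A})=\int\pi(y\mid x)\,d\nu,\qquad e^\pi(x,y)=\frac{\pi(y\mid x)}{\pi^A(y\mid x_{-A})},
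\end{equation}
with $e^\pi=1$ if the denominator is $0$ or $\infty$. Then $\int e^\pi d\nu=1$. Redrawing $U$ does not change the denominator, so Markov's inequality gives
\begin{equation}\label{eq:markov}
p_A\le\exp\Big(-\sum_{i=1}^m\log e^{\hat\pi_T}(W_i')\Big).
\end{equation}
We study the exact $p_A$. If $p_A\le\alpha^2$, then the usual Monte Carlo $p$-value with $\lceil1/\alpha\rceil$ draws is at most $\alpha$ with probability at least $1-2\alpha$.

Now draw $\theta$ from a prior $\Pi$, and draw all samples independently from $P_\theta$. Let $\pi_t$ be the posterior predictive density after $t$ samples, which minimizes the expected log loss. A learner outputs $\hat\pi_t$ from the first $t$ samples and independent randomness. Its \emph{excess loss} is
\[
\varepsilon=\frac1H\sum_{t=N}^{N+H-1}\E\log\frac{\pi_t(Y_{t+1}\mid X_{t+1})}{\hat\pi_t(Y_{t+1}\mid X_{t+1})}\ \ge0 .
\]
This is a measure of prediction alone and does not depend on $A$. The prior is used only to assess power. Each $p_A$ is valid for every response law.

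\subsection{A finite-sample guarantee}\label{sec:main}

\begin{theorem}\label{thm:main}
Run Algorithm~\ref{alg} with $H=m=N$, so that it uses fewer than $3N$ samples. For every covariate law, prior, learner, group $A$, and competitor on $n$ samples,
\[
\PP\Big(\theta\in\cD,\ \ p_A>\alpha^{N/(80n)}\Big)\ \le\ K\Big[\Big(\frac nN\Big)^{1/3}+\frac{n\varepsilon}{L}\Big].
\]
\end{theorem}

There are no smoothness, sparsity, dimension or moment conditions. For the posterior predictive, $\varepsilon=0$. Taking $N$ to be a large constant multiple of $n$ then makes the failure probability as small as desired, for each $A$, with the same fit.

The proof has two parts. Call a function $s$ of one sample a \emph{score} if $\int e^s d\nu\le1$ for every context. Call $P_\theta s$ its \emph{growth rate}. The first part extracts a score from the competitor.

\begin{proposition}\label{prop:score}
If $N\ge2n$, there is a score $s$ with $-\log2\le s\le L+1$, computed from $\varphi$ and $N$ samples, with the following property. At every $\theta$ where $\varphi$ detects $A$,
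\[
\PP_\theta\Big(P_\theta s<\frac{L}{20n}\Big)\le\frac{Kn}{N},\qquad \E_\theta\big[P_\theta s^2\big]\le\frac{KL^2}{n}.
\]
\end{proposition}

The second part shows that a good predictor does as well as any such score, without being shown it.

\begin{proposition}\label{prop:frozen}
Let $s\le\Lambda$ be a score computed from the first $N$ samples. Let $\cE$ be an event, determined by $\theta$ and those samples, on which $P_\theta s\ge a>0$. Suppose $0<\kappa\le1/5$ and
\[
\Lambda\ge2/\kappa,\qquad \min(H,m)\,a\ge2\Lambda/\kappa^2,\qquad \varepsilon\le\kappa a .
\]
Then for every $\lambda\in(0,1/3)$,
\[
\PP\Big(\cE,\ \ \sum_{i=1}^m\log e^{\hat\pi_T}(W_i')<(1-3\lambda)ma\Big)\le\frac{40\kappa}{\lambda}.
\]
\end{proposition}

Appendices~\ref{app:score} and~\ref{app:frozen} prove the two propositions. The idea of the second is as follows. Averaged over time, a good predictor keeps up with $s$ and with each of its own earlier fits. If its growth rate is often well below that average, it must also rise above it and set a new record. Records grow geometrically, and higher records are learned faster. The total time lost is therefore a convergent geometric series.

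\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $a=L/(20n)$, $\kappa=\max\{(40n/N)^{1/3},\varepsilon/a\}$ and $\Lambda=L/\kappa$. If $\kappa>1/5$, the bound is trivial for large $K$. Otherwise take $s$ from Proposition~\ref{prop:score} and let $\cE=\{\theta\in\cD,\ P_\theta s\ge a\}$. We have $\Lambda\ge\max\{L+1,2/\kappa\}$ and $Na\ge2L/\kappa^3=2\Lambda/\kappa^2$, so Proposition~\ref{prop:frozen} applies with $\lambda=1/4$. The probability that $\theta\in\cD$ and the sum in \eqref{eq:markov} is below $Na/4$ is thus at most $Kn/N+160\kappa$. Finally, $e^{-Na/4}\le\alpha^{N/(80n)}$.
\end{proof}

\subsection{The sharp constant and the even split}\label{sec:sharp}

The constant in Theorem~\ref{thm:main} is large. At the small levels used in multiple testing we can find the exact constant, provided that no single sample is decisive. Let $e_\theta=e^{p_\theta}$ be the likelihood ratio of $P_\theta$ to its null twin.

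\begin{theorem}\label{thm:sharp}
Consider a sequence of problems indexed by $n$, with $\alpha\to0$. Suppose that, uniformly over $\theta\in\cD$, the power of $\varphi$ tends to one and
\[
nP_\theta(e_\theta>B)\to0\quad\text{for some sequence }B\ge1\text{ with }\log B=o(L).
\]
Fix $\delta>0$ and run Algorithm~\ref{alg} with $N=m=\lceil(1+\delta)n\rceil$ and $H=\lceil\delta n\rceil$. If $\varepsilon=o(L/n)$, then $\PP(\theta\in\cD,\ p_A>\alpha)\to0$.
\end{theorem}

\begin{proof}
Step 5 of Appendix~\ref{app:score} constructs scores $s\le\bar\ell$, with $2\le\bar\ell=o(L)$, such that $nP_\theta s/L\to1$ in probability, uniformly over $\cD$. Choose $a=(1-o(1))L/n$ so that $\PP(\theta\in\cD,\ P_\theta s<a)\to0$. Put $\kappa=\max\{\varepsilon/a,(\bar\ell/L)^{1/4}\}\to0$ and $\Lambda=\bar\ell/\kappa$. Then $\Lambda/\kappa^2\le\bar\ell^{1/4}L^{3/4}=o(L)$, so Proposition~\ref{prop:frozen} applies for large $n$. Fix $\lambda$ with $(1-3\lambda)(1+\delta)>1$ and use \eqref{eq:markov}.
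\end{proof}

\subsection{Rare signals and false discovery rate control}\label{sec:fdr}

In sparse problems each feature is rarely relevant, so $\Pi(\cD)$ is small. We then need an error bound relative to $\Pi(\cD)$. In this subsection the learner is the posterior predictive, $H=m=N$, and $k=N/n\ge1$.

\begin{corollary}\label{cor:rare}
$\PP(\theta\in\cD,\ p_A>\alpha^{k/80})\le Kk^{-1/3}\,\Pi(\cD)+\alpha^{\sqrt k}$.
\end{corollary}

\begin{proof}
We may assume $\Pi(\cD)>\alpha^{\sqrt k}$. Apply Theorem~\ref{thm:main} to the prior $\Pi(\cdot\mid\cD)$, keeping the posterior predictive of $\Pi$ as the learner. By the chain rule, $N\varepsilon$ is at most the KL divergence between the two marginal laws of $2N$ samples. Their density ratio is at most $1/\Pi(\cD)$. Hence $N\varepsilon\le\sqrt k\,L$ and $n\varepsilon/L\le k^{-1/2}$. Multiply the resulting bound by $\Pi(\cD)$.
\end{proof}

To select features, set $E_j=1/(2\sqrt{p_j})$, which has mean at most one under $H_j$. The e-BH procedure at level $q$ selects the $i$ largest values, where $i$ is the largest index such that the $i$th largest value is at least $p/(qi)$. It controls the FDR at $q$ under arbitrary dependence \citep{ebh}.

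\begin{corollary}\label{cor:fdr}
Let $q\le1/10$, $1\le r\le p$ and $\alpha=qr/p$. Give each feature its own competitor on $n$ samples. Suppose that for $\Pi$-almost every $\theta$ there is a measurably chosen set $S(\theta)$ of $r$ features that their competitors detect. Then e-BH on the HRT $p$-values has FDR at most $q$ for every response law. The expected fraction of $S(\theta)$ that it misses is at most $Kk^{-1/3}$.
\end{corollary}

Here $\alpha$ is the Benjamini--Hochberg cutoff for $r$ discoveries. One fit therefore recovers nearly everything that $p$ separately optimized CRTs find at that cutoff.

\begin{proof}
We may assume $k\ge320$. Let $F$ be the fraction of $j\in S(\theta)$ with $p_j>\alpha^{k/80}$. Sum Corollary~\ref{cor:rare} over the sets $\cD_j=\{\theta:j\in S(\theta)\}$. Since $p/r\le1/\alpha$, this gives $\E F\le Kk^{-1/3}+\alpha^{\sqrt k-1}\le Kk^{-1/3}$. The other features in $S(\theta)$ have $E_j\ge\alpha^{-2}/2\ge p/(qr/2)$. If $F\le1/2$, there are at least $r/2$ of them, so all are selected. In every case the fraction missed is at most $2F$.
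\end{proof}

\subsection{A guarantee without a prior}\label{sec:free}

Now fix $\theta$, and let $\pi>0$ be any conditional density fitted on $N\ge2n$ samples. Let $s$ be the score of Proposition~\ref{prop:score}, computed from the same samples. It is obtained from $\varphi$ by explicit averaging over subsamples and null draws. Define the \emph{challenger}
\[
\pi'(y\mid x)=\frac{\pi^A(y\mid x_{-A})\,e^{s(x,y)}}{\zeta(x)},\qquad \zeta(x)=\int\pi^A(y\mid x_{-A})\,e^{s(x,y)}\,dy .
\]
The largest reduction in log loss available from mixing it into $\pi$ is
\[
\Delta=\sup_{\eta\in[0,1]}P_\theta\log\frac{(1-\eta)\pi+\eta\pi'}{\pi}.
\]

\begin{theorem}\label{thm:free}
Suppose $\varphi$ detects $A$ at $\theta$. Run the HRT with model $\pi$ on $N$ held out samples. For every $\gamma>0$,
\[
\PP_\theta\Big(\Delta\le\gamma L/n,\ \ p_A>\alpha^{N/(80n)}\Big)\le K\Big(\frac nN+\gamma\Big).
\]
\end{theorem}

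So a competitor can substantially outperform the HRT only by exposing a predictive improvement of order $L/n$.

\begin{proof}
Let $a=L/(20n)$. We have $\log e^\pi=s-\log\zeta-\log(\pi'/\pi)$, and we bound the three held out sums in turn.

By Proposition~\ref{prop:score} and Chebyshev's inequality, $\sum_i s(W_i')\ge Na/2$ except with probability $Kn/N$. Since $s$ is a score, $P_\theta\zeta\le1$. Hence $\sum_i\log\zeta(X_i')\le Na/8$ except with probability $e^{-Na/8}\le Kn/N$.

For the third sum, condition on the training data. Let $S_i$ be the partial sums of $\log(\pi'/\pi)$ over the held out samples, and put $v=Na/16$. The $i$th increment of $\log(1+e^{S_i-v})$ is $\log(1-\eta_i+\eta_i\pi'/\pi)(W_i')$, where $\eta_i=1/(1+e^{v-S_{i-1}})$ depends only on earlier samples. Thus $\E\log(1+e^{S_N-v})\le N\Delta+1$, and so $\PP(S_N\ge2v)\le(N\Delta+1)/v$. When $\Delta\le\gamma L/n$, this is at most $K(\gamma+n/N)$.

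Outside these events, $\sum_i\log e^\pi(W_i')\ge Na/4$. Apply \eqref{eq:markov}.
\end{proof}

\section{Examples showing that the guarantees are tight}\label{sec:examples}

Let $X_1,X_2$ be uniform signs and let $Z$ be uniform on $\mathbb F_2^d$, all independent. The unknown parameter $\sigma$ has the uniform prior on $\mathbb F_2^d$. Write $\chi_\sigma(z)=(-1)^{\langle\sigma,z\rangle}$. The response is $Y=(Y_1,Y_2)$, where $Y_1=X_1$ with probability $(1+\mu)/2$, $Y_1=-X_1$ otherwise, and $Y_2=X_2\chi_\sigma(Z)$. Take $L\to\infty$ with $L=o(n)$, and set
\[
\mu=(1+L^{-1/4})\sqrt{2L/n},\qquad d=n-\lceil\log_2(1/\alpha)\rceil .
\]
For feature 1, reject when the sum of $X_1Y_1$ over $n$ samples is at least $\sqrt{2nL}$. This test has level $\alpha$ by Hoeffding's inequality, and its power tends to one. For feature 2, reject when some $\sigma$ fits all $n$ samples. This test has level $2^{d-n}\le\alpha$ and power one. Both likelihood ratios are at most $2$, so Theorem~\ref{thm:sharp} applies to both features.

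\paragraph{The holdout set cannot be smaller.} Suppose $m\le(1-\delta)n$. For feature 1, the held out log likelihood ratio is $\sum\log(1+\mu X_1Y_1)$. Its mean is at most $(1-\delta+o(1))L$ and its variance is $O(L)$. A change of measure bounds the power of the HRT by $o(1)+\alpha e^{(1-\delta/2)L}\to0$, for any model.

\paragraph{The training set cannot be smaller.} Suppose $T\le(1-\delta)n$ and $m$ is at most polynomial in $n$. The posterior predictive ignores $X_2$ unless $Z$ lies in the span of the training values of $Z$. This happens for some held out sample with probability at most $\E[m2^{T-d}]\to0$. So $p_2=1$ with probability tending to one. Together with the previous paragraph, this shows that the posterior predictive HRT needs $(2-o(1))n$ samples to find both features.

\paragraph{The scale of the excess loss is right.} Change the posterior predictive so that it predicts $Y_1$ by a fair coin. Then $\varepsilon=(1+o(1))L/n$ and $p_1=1$.

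\paragraph{The training size must be random.} Now fix $\alpha$ and an integer $k$, and let $d=m=kn$. Keep $Y_1$ as above, so that the same test detects feature 1. The parameter now also includes a fair bit $b$. If $b=1$, then $Y_2=X_1\chi_\sigma(Z)$. If $b=0$, then $Y_2$ is an independent uniform sign.

Train on exactly $d$ samples. With probability greater than $1/8$, we have $b=0$ and the training values of $Z$ form a basis. In that case exactly one $\hat\sigma$ fits the data, the posterior of $b$ is still fair, and
\[
\pi_d(y\mid x)=\tfrac14(1+\mu x_1y_1)\big(1+\tfrac12x_1y_2\chi_{\hat\sigma}(z)\big).
\]
Up to a constant, the HRT statistic is the held out sum of
\[
X_1\big[Y_1\operatorname{artanh}\mu+Y_2\chi_{\hat\sigma}(Z)\operatorname{artanh}\tfrac12\big].
\]
Its mean is $O(1)$, while its variance is $(1+o(1))\,m\operatorname{artanh}^2\frac12$ under both the true law and the redraws. By the central limit theorem, $p_1$ is asymptotically uniform on this event. The HRT therefore fails with probability at least $(1-\alpha)/8-o(1)$, however large $k$ is.

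\section{Discussion}

\citet{breiman} argued that predictive accuracy is the route to reliable information about the mechanism behind the data. For feature selection with a known covariate law, our theorems make this precise. A feature that any test can find is also found, from a constant factor more data, by asking a nearly optimal predictor whether the feature helps it. The relevant benchmark is the best prediction that the data allow.

The results have limits. They use the log loss of a predictive distribution, and a model of the mean alone can miss features that affect only the variance. Theorems~\ref{thm:main} and~\ref{thm:sharp} average power over a prior, while Theorem~\ref{thm:free} holds at each response law. The FDR corollary is proved only for the exact posterior predictive, which may be expensive to compute. We have not optimized $K$, and we do not know whether Theorem~\ref{thm:sharp} needs its likelihood ratio condition. Extending the comparison to estimated conditionals remains open.

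\appendix

\section{From a test to a score}\label{app:score}

Both appendices use the inequality
\begin{equation}\label{eq:cosh}
\min(|x|,M)^2\le8M\log\cosh(x/2)\qquad(M\ge2).
\end{equation}
It follows by integrating $\tanh v\ge v/(1+v)$, which gives $\log\cosh(x/2)\ge x^2/(8+4|x|)$.

Fix $\eta\in(0,1/2]$ and a cap $\ell$ with $\max\{1,\log(1/\eta)\}\le\ell\le L$. Put $\bar\ell=\ell+1\le2L$. Expectations in this appendix are under independent samples from $P_\theta$.

\paragraph{Step 1: bets.} Given $n$ samples, let $V_t$ equal $\alpha$ plus the mean of $\varphi$ when $U_{t+1},\dots,U_n$ are redrawn from $\nu$. So $V_t\in[\alpha,1+\alpha]$ depends on all $n$ contexts and on $U_1,\dots,U_t$, and $V_n=\alpha+\varphi$. The ratio $R_t=V_t/V_{t-1}$ is at most $e^L$ and integrates to one in $u_t$. With the integral again taken in $u_t$, define
\[
q_t=\int R_t\one\{R_t>e^\ell\}\,d\nu,\qquad
b_t=\log\big(\eta+(1-\eta)(1+q_t)R_t\one\{R_t\le e^\ell\}\big).
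\]
Then $|b_t|\le\bar\ell$ and $\int e^{b_t}d\nu=\eta+(1-\eta)(1-q_t^2)\le1$.

Call $t$ a \emph{jump} if $R_t>e^\ell$. Let $\tau$ be the first $t$ that is a jump or has $b_1+\dots+b_t\ge L$, with $\tau=n$ if there is none. Set $d_t=b_t\one\{t\le\tau\}$ and $D=\sum_td_t$. The event $\{t\le\tau\}$ does not depend on $u_t$. Hence $d_t$ is a score in its $t$th argument when the other arguments are fixed.

\paragraph{Step 2: pathwise bounds.} At a step that is not a jump, put $x_t=\log((1+q_t)R_t)$. Then $b_t=(1-\eta)x_t+\Gamma(x_t)$, where
\[
\Gamma(x)=\log(\eta+(1-\eta)e^x)-(1-\eta)x\ \ge\ 2\eta\log\cosh(x/2).
\]
The inequality holds because $\Gamma$ is concave in $\eta$, vanishes at $\eta=0$, and equals $\log\cosh(x/2)$ at $\eta=1/2$. Let $\tau'=\tau-1$ if $\tau$ is a jump, and $\tau'=\tau$ otherwise. Then
\[
L+\bar\ell\ \ge\ \sum_{t\le\tau'}b_t=(1-\eta)\log\frac{V_{\tau'}}{V_0}+\sum_{t\le\tau'}\big[\Gamma(x_t)+(1-\eta)\log(1+q_t)\big].
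\]
Since $|\log(V_{\tau'}/V_0)|\le L$, the last sum lies in $[0,4L]$. For $t\le\tau'$ we have $|b_t|\le\min(|x_t|,\bar\ell)$, so \eqref{eq:cosh} gives $b_t^2\le4\bar\ell\,\Gamma(x_t)/\eta$. Also $(1-\eta)\log(1+q_t)\ge q_t/4$. Allowing for one final jump, we obtain
\begin{equation}\label{eq:path}
-3L\le D\le L+\bar\ell,\qquad \sum_td_t^2\le\frac{17L\bar\ell}{\eta},\qquad \sum_{t\le\tau}q_t\le17L .
\end{equation}
If $\tau$ is not a jump, then either $D\ge L$ or $\tau=n$. In both cases
\begin{equation}\label{eq:lower}
D\ge(1-\eta)\log(V_n/V_0).
\end{equation}

\paragraph{Step 3: averaging.} Given $N>n$ training samples, define $s(w)$ as follows. Choose an ordered $n$-tuple of distinct training samples and a position $t$, both uniformly. Put $w$ in position $t$, evaluate $d_t$, and average over the choices. By Jensen's inequality $s$ is a score, $\log\eta\le s\le\bar\ell$, and $\E[P_\theta s^2]\le n^{-1}\E\sum_td_t^2$.

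The quantity $nP_\theta s$ is a U-statistic with kernel $h=\sum_t\E_td_t$, where $\E_t$ integrates the $t$th sample against $P_\theta$. Its mean is $\E D$. For $I\subseteq\{1,\dots,n\}$, write $f_I$ for the orthogonal Hoeffding components of a function $f$ of $n$ samples. The operator $\E_t$ deletes exactly the components with $t\in I$, so
\[
h_I=D_I-\sum_{t\in I}(d_t)_I,\qquad \|h_I\|_2^2\le2\|D_I\|_2^2+2|I|\sum_{t\in I}\|(d_t)_I\|_2^2 .
\]
Hoeffding's variance formula weights the order-$k$ part of the symmetrized kernel by $\binom nk/\binom Nk\le(n/N)^k$. Symmetrization does not increase the norm of that part. Since $k(n/N)^k\le n/(N-n)$ for all $k\ge1$,
\begin{equation}\label{eq:var}
\Var(nP_\theta s)\le\sum_{I\ne\emptyset}\Big(\frac nN\Big)^{|I|}\|h_I\|_2^2\le\frac{2n}{N-n}\Big(\Var D+\E\sum_td_t^2\Big).
\end{equation}

\paragraph{Step 4: proof of Proposition~\ref{prop:score}.} Take $\eta=1/2$ and $\ell=L$, so that there are no jumps. Concavity gives $\E\log(V_n/\alpha)\ge L\,\E\varphi\ge L/2$. The bound at the null twin gives $\E V_0\le2\alpha$, so $\E\log(V_0/\alpha)\le\log2$. By \eqref{eq:lower} and $L\ge\log11$,
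\[
\E D\ge\tfrac12(L/2-\log2)\ge L/10 .
\]
By \eqref{eq:path} and \eqref{eq:var}, $\Var(nP_\theta s)\le KL^2n/N$ and $\E[P_\theta s^2]\le KL^2/n$. Chebyshev's inequality completes the proof.\qed

\paragraph{Step 5: the score for Theorem~\ref{thm:sharp}.} Take $\ell=\log B+2\log L=o(L)$ and $\eta=\sqrt{\ell/L}$. These choices are admissible for large $n$. Given all contexts and $U_1,\dots,U_{t-1}$, the variable $U_t$ has density $e_\theta$ with respect to $\nu$. Also $\nu(R_t>e^\ell)\le e^{-\ell}q_t$. Hence, by \eqref{eq:path},
\[
\PP(\tau\text{ is a jump})\le nP_\theta(e_\theta>B)+Be^{-\ell}\,\E\sum_{t\le\tau}q_t\le o(1)+17/L\to0 .
\]
With probability tending to one, $V_n\ge1/2$ and, by Markov's inequality, $V_0\le\alpha e^{\sqrt L}$. So \eqref{eq:path} and \eqref{eq:lower} show that $D/L\to1$ in probability. Since $|D|\le3L$, we get $\E D\sim L$ and $\Var D=o(L^2)$. Moreover $\sum_td_t^2\le17L\bar\ell/\eta=o(L^2)$. As $n/(N-n)\le1/\delta$, \eqref{eq:var} gives $nP_\theta s/L\to1$ in probability. All of these bounds are uniform over $\cD$.\qed

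\section{A frozen predictor keeps up with every score}\label{app:frozen}

We prove Proposition~\ref{prop:frozen}. The index $t$ ranges over $N,\dots,N+H-1$. Write $e_t=e^{\pi_t}$ and $\hat e_t=e^{\hat\pi_t}$, and define
\[
x_t=\log\hat e_t(W_{t+1}),\qquad \bar x_t=x_t\wedge\Lambda,\qquad x_t^c=\bar x_t\vee(-\Lambda),\qquad g_t=P_\theta(\log\hat e_t\wedge\Lambda).
\]
Let $\mathcal F_t$ be generated by the first $t$ samples and the learner's randomness, but not by $\theta$. Given $\mathcal F_t$ and $C_{t+1}$, the variable $U_{t+1}$ has density $e_t$ with respect to $\nu$. So for every $\mathcal F_t$-measurable function $f\ge0$ with $\int f\,d\nu\le1$,
\begin{equation}\label{eq:bayes}
\E\big[(f/e_t)(W_{t+1})\mid\mathcal F_t\big]\le1 .
\end{equation}
Put $z_t=\log(e_t/\hat e_t)(W_{t+1})$. Its mean is a conditional KL divergence for $U$ given $C$, so the chain rule gives $\sum_t\E z_t\le H\varepsilon$. Together with \eqref{eq:bayes} for $f=1$, this shows that $\bar x_t$ is integrable.

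\paragraph{Step 1: records.} We define a record level $G_t$ and a record holder $f_t$. They depend on $\theta$ and are used only in the analysis. Start with $G_N=a$ and $f_N=e^s$. Using fresh randomness, \emph{mark} time $t$ with probability
\[
\omega_t=\frac{(g_t-(1+\kappa)G_t)_+}{\Lambda}\le1 .
\]
If $t$ is marked, set $G_{t+1}=g_t$ and $f_{t+1}=\hat e_t$. Otherwise leave both unchanged. Each mark multiplies the level by at least $1+\kappa$. On $\cE$ we always have $P_\theta(\log f_t\wedge\Lambda)\ge G_t\ge a$. Given $\theta$, $\mathcal F_t$ and the earlier marks, the sample $W_{t+1}$ still has law $P_\theta$. For a sequence $\xi_t$, write
\[
\av{\xi}=\frac1H\sum_t\E\big[\one_\cE\,\xi_t/G_t\big].
\]
By the definition of $\omega_t$,
\[
\E\sum_t\Big(\frac{g_t}{G_t}-1-\kappa\Big)_+=\Lambda\,\E\sum_{t\text{ marked}}\frac1{G_t}\le\frac{2\Lambda}{\kappa a}\le\kappa H .
\]
Consequently
\begin{equation}\label{eq:upper}
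\frac1H\sum_t\E\Big(\frac{g_t}{G_t}-1\Big)_+\le2\kappa,\qquad \av{\bar x}\le2 .
\end{equation}

\paragraph{Step 2: mixing in the record holder gains little.} We claim that for each $\eta\in(0,1)$,
\begin{equation}\label{eq:mix}
\av{\log(1-\eta+\eta f_t(W_{t+1})e^{-x_t})}\le5\kappa,\qquad \av{\log(1-\eta+\eta e^{-x_t})}\le5\kappa .
\end{equation}
We prove the first bound. The second has the same proof with every record holder replaced by $1$.

Let $f^{N}=e^s$, and let $f^{j}=\hat e_{j-1}$ for $j>N$. Let $M_j\ge0$ be the largest partial sum, including the empty one, of
\[
\log\frac{(1-\eta)\hat e_t+\eta f^{j}}{e_t}(W_{t+1}),\qquad t=j,\dots,N+H-1 .
\]
This variable involves neither $\theta$ nor the marks. By \eqref{eq:bayes} and Ville's inequality for nonnegative supermartingales, $\PP(M_j\ge v)\le e^{-v}$. Hence $\E M_j\le1$ and $\E e^{M_j/2}\le2$.

Let $S^*\ge0$ be the largest partial sum of the $z_t$, again including the empty one. Write each logarithm in \eqref{eq:mix} as the logarithm of a ratio to $e_t$, plus $z_t$. Split the first part at the marks. For the second part use summation by parts, noting that $1/G_t$ is nonincreasing. This gives the pathwise bound
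\begin{equation}\label{eq:split}
\sum_t\frac{\one_\cE}{G_t}\log\big(1-\eta+\eta f_t(W_{t+1})e^{-x_t}\big)\le\frac{M_N+S^*}{a}+\sum_{t\text{ marked}}\frac{M_{t+1}}{g_t}.
\end{equation}

To bound $S^*$, let $S=\sum_tz_t$. By \eqref{eq:bayes} with $f=\hat e_t$, the exponential of minus the partial sums is a supermartingale. So after the partial sums first reach a level $v>0$, we have $S>v-\log2$ with conditional probability at least $1/2$. Also $\E S_-\le\E e^{-S}\le1$. Therefore
\[
\E S^*\le2\,\E(S+\log2)_+\le2H\varepsilon+4 .
\]

The marks depend on $\theta$, so the last sum in \eqref{eq:split} needs more care. For $M\ge0$ and $v>0$ we have $M\le2\log v+2e^{M/2}/v\le2\sqrt v+2e^{M/2}/v$. Taking $v=Hg_t/\Lambda$ at a marked time gives
\[
\frac{M_{t+1}}{g_t}\le2\sqrt{\frac{H}{\Lambda g_t}}+\frac{2\Lambda e^{M_{t+1}/2}}{Hg_t^2}.
\]
At the $i$th mark, $g_t\ge a(1+\kappa)^i$. The first terms thus sum to at most $(6/\kappa)\sqrt{H/(\Lambda a)}$. For the second terms, condition on $\theta$, all samples, the learner's randomness and the earlier marks. Time $t$ is then marked with probability $\omega_t$, which is zero unless $g_t\ge a$ and is otherwise at most $g_t/\Lambda$. The expected sum of the second terms is therefore at most $\sum_t2\,\E e^{M_{t+1}/2}/(Ha)\le4/a$.

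Taking expectations in \eqref{eq:split} and dividing by $H$ gives the bound
\[
\frac{2\varepsilon}{a}+\frac{9}{Ha}+\frac{6}{\kappa\sqrt{H\Lambda a}}\ \le\ 2\kappa+\frac{9\kappa^3}{4}+\frac{3\kappa}{\sqrt2}\ \le\ 5\kappa .
\]
This proves \eqref{eq:mix}.

\paragraph{Step 3: tails of the learner's score.} For $\eta\le1/2$, define
\[
J_\eta(x)=\log(1-\eta+\eta e^{-x})+\eta(x\wedge\Lambda).
\]
This function is nonnegative. For $x\le\Lambda$ this follows from Jensen's inequality, and for $x>\Lambda$ it follows from $\Lambda\ge10$. By \eqref{eq:upper} and \eqref{eq:mix}, $\av{J_\eta(x_t)}\le5\kappa+2\eta$.

First take $\eta=1/2$. Then $J_{1/2}(x)=\log\cosh(x/2)$ for $x\le\Lambda$, and $J_{1/2}(x)\ge\Lambda/4$ for $x>\Lambda$. With \eqref{eq:cosh}, this yields
\begin{equation}\label{eq:second}
\av{(x^c)^2}\le16\Lambda,\qquad \av{\one\{x>\Lambda\}}\le8/\Lambda\le4\kappa .
\end{equation}
Next take $\eta=\kappa$. For $x<-\Lambda$ we have $J_\kappa(x)\ge(1-\kappa)|x|-\log(1/\kappa)\ge(|x|-\Lambda)/2$. Hence
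\begin{equation}\label{eq:tail}
\av{x^c-\bar x}\le14\kappa .
\end{equation}

\paragraph{Step 4: the growth rate is rarely far below the record.} For $v\in[-\infty,\infty)$ and real $x$,
\[
(v\wedge\Lambda)-(x\wedge\Lambda)\le2\log\frac{1+e^{v-x}}{2}+2\log2\cdot\one\{x>\Lambda\}.
\]
For $x\le\Lambda$ this is the inequality of arithmetic and geometric means. For $x>\Lambda$ the left side is nonpositive and the right side is nonnegative. Apply it with $v=\log f_t(W_{t+1})$ and $x=x_t$. On $\cE$, the conditional mean of $v\wedge\Lambda$ is at least $G_t$, and that of $\bar x_t$ is $g_t$. So \eqref{eq:mix} and \eqref{eq:second} give $\av{G-g}\le10\kappa+8\kappa\log2\le16\kappa$. Adding the first bound in \eqref{eq:upper},
\begin{equation}\label{eq:record}
\av{(G-g)_+}\le18\kappa .
\end{equation}

\paragraph{Step 5: the holdout set.} Condition on $\theta$, $T$, $\mathcal F_T$ and the marks before $T$. The variables $x_i'=\log\hat e_T(W_i')$ are then independent, and each has the conditional law of $x_T$. Define $\bar x_i'$ and $x_i'^{\,c}$ by the same truncations as before. The conditional mean $\mu_T$ of $x_i'^{\,c}$ is at least $g_T$. Since $T$ is uniform, we can bound three events using \eqref{eq:record}, \eqref{eq:second} and \eqref{eq:tail} respectively:
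\begin{align*}
\PP\big(\cE,\ g_T<(1-\lambda)G_T\big)&\le\frac{18\kappa}{\lambda},\\
\PP\Big(\cE,\ \sum_i(x_i'^{\,c}-\mu_T)<-\lambda mG_T\Big)&\le\frac{\av{(x^c)^2}}{\lambda^2ma}\le\frac{8\kappa^2}{\lambda^2},\\
\PP\Big(\cE,\ \sum_i(x_i'^{\,c}-\bar x_i')>\lambda mG_T\Big)&\le\frac{14\kappa}{\lambda}.
\end{align*}
The second line uses Chebyshev's inequality and $G_T\ge a$. The other two use Markov's inequality. On $\cE$ and outside these three events,
\[
\sum_ix_i'\ \ge\ \sum_i\bar x_i'\ \ge\ (1-3\lambda)mG_T\ \ge\ (1-3\lambda)ma .
\]
If $\kappa\le\lambda$, the three probabilities sum to at most $40\kappa/\lambda$. If $\kappa>\lambda$, the claim is trivial.\qed

\end{document}
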